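# Finitely many patterns for minimally unsatisfiable formulas of fixed deficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We formulate and prove a precise version of the Finite Patterns Conjecture of Kullmann and Zhao. For each deficiency k, the saturated nonsingular minimally unsatisfiable formulas are exactly those obtained from a finite list by lengthening implication chains. We also give a polynomial-time isomorphism test for all nonsingular minimally unsatisfiable formulas of fixed deficiency. By a separate argument we prove two sharp conjectures. A tight irreducible partition of the n-cube into subcubes has at least 2n−1 parts, and a nonsingular unsatisfiable hitting formula of deficiency k ≥ 2 has at most 4k−5 variables.

## 1. Introduction

A *formula* is a finite family of clauses, none containing complementary literals. Its *deficiency* δ is the number of clauses minus the number of variables. MU(k) is the class of minimally unsatisfiable formulas of deficiency k. Isomorphisms may rename and complement variables.

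A formula is *nonsingular* if every variable occurs at least twice with each sign, and MU′(k) is the nonsingular part of MU(k). Eliminating singular variables reduces every member of MU(k) to a member of MU′(k). A minimally unsatisfiable formula is *saturated* if enlarging any clause makes it satisfiable. A formula is *hitting* if any two of its clauses contain complementary literals.

### Previous results

MU(1) is described by binary trees [2, 4, 10]. Kleine Büning [7] showed that MU′(2) consists, up to isomorphism, of the formulas

Z_n = { x₁∨…∨x_n, ¬x₁∨…∨¬x_n } ∪ { ¬x_i∨x_{i+1} : i mod n }, n ≥ 2.

Special cases of deficiencies 3 and 4 were treated in [18]. Abbasizanjani and Kullmann [1] classified the minimally unsatisfiable formulas of every deficiency whose clauses have length at most two, and obtained a quadratic isomorphism test for them. On all of MU(k), isomorphism is as hard as graph isomorphism, for every k ≥ 1 [9].

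We address three conjectures.

* **The Finite Patterns Conjecture** [14] says that each deficiency is described by finitely many patterns. Kullmann [12] calls its proof and formulation "the big theorem on the horizon", and notes that for k ≥ 3 even the meaning of "pattern" was unknown.
* **The Finiteness Conjecture** [15] says that the hitting formulas in MU′(k) have boundedly many variables. Its strong form gives the maximum as 4k−5 for k ≥ 2. Even boundedness was known only for k ≤ 3 [15].
* **The 2n−1 conjecture** of Filmus et al. [5, Conjecture 1] is Theorem 3 below. It was verified for n ≤ 7 [16]. The best general lower bounds were n+O(1) [5, 15].

### Patterns

A *chain* of length r ≥ 1 in F is a sequence X = (x₁,…,x_r) of literals on distinct variables, together with clauses of F of the form

L₀ = K₀ ∪ {x₁}, L_i = K_i ∪ {¬x_i, x_{i+1}} for 0 < i < r, L_r = K_r ∪ {¬x_r},

where the *contexts* K_i contain no variable of X. The L_i are its *links*, and L₁,…,L_{r−1} are its *inner links*. The *trace* of a clause is its set of literals on the variables of X.

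The chain is *uniform* if all inner links have the same context K, and every clause that is not a link has trace ∅, {x₁,…,x_r} or {¬x₁,…,¬x_r}. To *resize* a uniform chain is to change r in this description. The contexts K₀ and K, the last context, and all other literals outside X are kept.

A *system* is a set of variable-disjoint chains in which no inner link of one chain is a link of another. In a system of uniform chains, resizing one chain leaves the others uniform, and the resizings commute.

A **pattern** of deficiency k is a saturated member of MU′(k) with a system, possibly empty, of uniform chains of length 12. Its **instances** are obtained by resizing these chains independently to any lengths ≥ 12. For example, the Z_n with n ≥ 13 are the instances of one pattern with one chain.

### New results

**Theorem 1.** For every k there is a finite set of patterns, computable from k, with the following properties.

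1. Up to isomorphism, its instances are exactly the saturated members of MU′(k).
2. Every member of MU′(k) arises from an instance by deleting literal occurrences one at a time, without leaving MU′(k).

In particular, there are only polynomially many saturated types on n variables. The deletions in part 2 cannot be avoided: MU′(3) already has 2^{Ω(n²)} types for even n (Section 5). Our bound on the size of the patterns is of tower type.

**Theorem 2.** For fixed k, a canonical form for MU′(k) can be computed in polynomial time. Hence isomorphism on MU′(k) is in P. The isomorphism types with n variables can be listed without repetition, with delay polynomial in n.

A *subcube partition* divides a Boolean cube into subcubes, called *cells*. A *block* is a subcube that is a union of cells. The partition is *irreducible* if its only blocks are the cells and the whole cube. It *uses* a variable if some cell fixes that variable, and it is *tight* if it uses every variable.

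**Theorem 3.** A tight irreducible subcube partition of the n-cube has at least 2n−1 cells.

This is attained for every n ≥ 3 [5]. Replacing each clause by its set of falsifying assignments identifies unsatisfiable hitting formulas with subcube partitions.

**Theorem 4.** A hitting formula in MU′(k), k ≥ 2, has at most 4k−5 variables. Equality holds exactly for decision trees with k−1 leaves in which each leaf is subdivided by a copy of Z₃, where all tree nodes and copies use disjoint variables.

Sections 2–5 prove Theorems 1 and 2. Sections 6 and 7 prove Theorems 3 and 4 and can be read independently.

## 2. Preliminaries

We use four standard facts; see also the survey [8].

* **(F1)** [2, 11] Every proper subfamily of a minimally unsatisfiable F has deficiency less than δ(F). Thus δ(F) ≥ 1, and every nonempty set Y of variables of F meets more than |Y| clauses.
* **(F2)** [2, 4, 10] For H ∈ MU(1) there is a full binary tree whose leaves are the clauses and whose internal nodes are the variables, such that v occurs only below the left child of v and ¬v only below the right child. Both literals do occur. In particular, if H has variables, one of them occurs exactly twice.
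* **(F3)** [13] Suppose the literal x occurs in F ∈ MU(k) only in C∪{x}, and let D_i∪{¬x} be the clauses containing ¬x. Replacing all these clauses by the resolvents C∪D_i gives a member of MU(k).
* **(F4)** [6] For fixed k, membership in MU(k) is decidable in polynomial time.

By (F2), MU′(1) contains only the formula consisting of the empty clause, so we assume k ≥ 2. We write F|φ for the restriction of F by a partial assignment φ. Clauses keep their identity under restriction.

The next lemma is essentially known [7, 10, 17]. We prove the form we need.

**Lemma 5.** Every F ∈ MU(k), k ≥ 2, has a variable u such that both F|u=0 and F|u=1 contain a minimally unsatisfiable subformula of deficiency less than k.

*Proof.* First let F be nonsingular. We claim that every nonempty set Y of variables meets at least |Y|+2 clauses. Otherwise it meets exactly |Y|+1. Delete from these clauses all literals outside Y. The resulting formula F[Y] is unsatisfiable, since the remaining clauses of F are satisfiable and avoid Y.

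Take a minimally unsatisfiable J ⊆ F[Y], with variable set Z. Since |J| ≥ |Z|+1, the set Y∖Z meets at most |Y∖Z| clauses. By (F1), Z = Y, so F[Y] = J ∈ MU(1). Then (F2) contradicts nonsingularity, proving the claim.

Now take any u and any minimally unsatisfiable H ⊆ F|u=ε. Let Y be the set of variables other than u that are missing from H. At least |Y|+2 clauses are missing from H, by the claim if Y ≠ ∅ and by nonsingularity of u otherwise. Hence δ(H) < k.

If F is singular, apply (F3) to obtain F′, and choose u for F′ by induction on the number of variables. Let H′ ⊆ F′|u=ε be the subformula obtained. If it uses no resolvent, it lies in F|u=ε. Otherwise replace the resolvents it uses by their parent clauses. This adds one clause and one variable, and eliminating x from the result H gives H′. So H is unsatisfiable, and deleting any clause other than C∪{x} makes it satisfiable. Deleting C∪{x} does too: set x false. ∎

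A *cover* of F is a decision tree of depth at most k−1 on its variables, with a subfamily H_j ⊆ F at each leaf j. We require that the leaf's partial assignment φ_j satisfies no clause of H_j, and that H_j|φ_j ∈ MU(1). Covers exist by Lemma 5 and induction on k. The union of the H_j is unsatisfiable, so it equals F.

## 3. Nonsingular formulas consist of few chains

The idea is that almost every clause has a literal that is private to it within each H_j containing it. Nonsingularity forces two different such literals, and these account for almost all literals of F.

**Lemma 6.** Let H ∈ MU(1), let Y be a set of its variables, and let S ⊆ H contain all clauses meeting Y. Then |S| ≥ |Y|. All but at most 2(|S|−|Y|) clauses of S contain a literal over Y that occurs in no other clause of H.

*Proof.* If |S| ≤ 1 then Y = ∅ and the claim is trivial. Otherwise, exactly |S|−1 nodes of the tree in (F2) have leaves of S below both children. These include all of Y. Assign each C ∈ S to the lowest such node above it. Then C is the only member of S on its side of that node, so each node receives at most two clauses. If the node belongs to Y, its literal on that side occurs in C and nowhere else. ∎

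Put m = 2^{k−1} and b = 2(k+m)·m·2^m.

**Proposition 7.** Every F ∈ MU′(k) has a system of at most 6b chains containing all but at most 2b variables. The chains can be ordered so that no variable of a chain occurs in an inner link of a later chain.

*Proof.* Let F have n variables, and fix a cover. It has at most m leaves, and the set U of queried variables has size less than m. Let Y_j = var(H_j)∖U. Define the *type* of a clause C, and of a variable v ∉ U and its two literals, by

τ(C) = {j : C ∈ H_j}, τ(v) = {j : v ∈ Y_j}.

If v occurs in C, then τ(C) ⊆ τ(v).

*Step 1: almost all clauses are good.* Call C *good* if, for every j ∈ τ(C), it contains a literal of type τ(C) that occurs in no other clause of H_j.

For a set J of leaves, put H_J = ⋃_{i∈J} H_i, Y_J = ⋃_{i∈J} Y_i and d(J) = |H_J|−|Y_J|. Lemma 6 applies in H_j|φ_j to S = H_j∖H_J and Y = Y_j∖Y_J, and

|S|−|Y| = d(J∪{j}) − d(J).

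So d is monotone. Its values on the empty and full sets are 0 and k+|U|. Hence |S|−|Y| ≤ k+m.

Given a type τ and j ∈ τ, take J to be the complement of τ. All clauses of type τ lie in S. A variable of Y has type contained in τ, so if it occurs in a clause of type τ, its type is exactly τ. By Lemma 6, at most 2(k+m) clauses of type τ fail the condition for j. Summing over τ and j, all but at most b clauses are good.

*Step 2: almost all literals are simple.* Call a literal outside U *simple* if it occurs in exactly one clause of its own type. We claim that a good clause C contains two simple literals of type τ(C).

Choose j ∈ τ(C), and let ℓ be the literal supplied by goodness. It is simple, because all clauses of type τ(C) lie in H_j. By nonsingularity, ℓ also occurs in a second clause, which lies in some H_{j′}. Then j′ ∈ τ(ℓ) = τ(C). The literal supplied for j′ is also simple, and it differs from ℓ because ℓ occurs twice in H_{j′}.

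Thus at least 2(n+k−b) of the 2n literals are simple. Call a variable *plain* if both its literals are simple. At most 2b variables, including those in U, are not plain.

*Step 3: the chains.* Form a multigraph Γ on the clauses. Each plain variable v gives an edge joining the two clauses of type τ(v) that contain v and ¬v.

This multigraph is a forest. A cycle would lie within one H_j. In the tree for H_j|φ_j, consider the lowest common ancestor of the clauses on the cycle. The cycle must cross between its two sides at least twice. However, only the variable at that node can give a crossing edge.

A vertex of degree at most one either is not good, or contains a simple literal of its own type whose variable is not plain. So there are at most 3b such vertices. Cutting Γ at all vertices of degree other than two therefore splits its edges into at most 6b paths.

Give each path a direction. Its edges form a chain, with its vertices as links, because a plain variable occurs in only two clauses of its own type. These chains form a system.

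Finally, suppose a variable of a chain X occurs in an inner link of another chain X′. Then τ(X′) ⊆ τ(X), and equality would give that link a third edge. So we may order the chains by increasing size of type. ∎

A chain of length r has r−1 inner links. Hence at most k+8b clauses of F are not inner links of this system.

## 4. Proof of Theorem 1

A *witness* for a clause C is an assignment that falsifies C and no other clause. An unsatisfiable formula with at least one variable is minimally unsatisfiable and saturated if and only if:

> **(S)** For every clause C and every literal ℓ ∉ C over its variables, some witness for C makes ℓ true.

Here "its variables" are those of the formula. Consecutive literals x_i, x_{i+1} of a chain are *twins* if every non-link clause contains both of them, both of their negations, or neither variable.

**Lemma 8.** Let X be a chain in a saturated formula, and suppose the non-link clauses have at most t different traces. Then X splits into at most 2·7^{2t} intervals, each of which is a uniform chain.

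*Proof.* Suppose x_i and x_{i+1} are twins. We first show K_i ⊆ K_{i−1} ∩ K_{i+1}. If ℓ ∈ K_i∖K_{i±1}, take a witness for L_{i±1} making ℓ true, and reset x_i = 1 and x_{i+1} = 0. This satisfies L_{i−1}, L_i and L_{i+1}. By the twin property it also satisfies every other clause involving these two variables. The whole formula is satisfied, a contradiction.

Consequently, each maximal interval of consecutive twins is a uniform chain. It remains to bound the number of non-twin pairs.

For an interval J of positions, let A(J) be the set of pairs (T, sign) such that T is the trace of a non-link clause and has a literal of that sign at a position in J. Here the x_i count as positive. We have |A(J)| ≤ 2t.

*Claim.* If J splits into consecutive intervals J₁,…,J₇ with all A(J_h) = A(J), then all consecutive pairs in J₄ are twins.

Let P be a non-link clause with a positive literal in J. It contains some x_p with p ∈ J₁. Suppose x_q ∉ P for some q ∈ J₄. By (S), P has a witness with x_p = 0 and x_q = 1. Reset the positions from p to q to be 0 in J₁∪J₂ and 1 in J₃∪J₄. The values at p and q are unchanged, and all links remain satisfied. Every non-link clause meeting J, including P, has a positive literal in J₃ or a negative literal in J₂. So the formula is satisfied, a contradiction.

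Thus P contains all x_q with q ∈ J₄. Reversing the chain and complementing its literals gives the corresponding statement for negative literals. This proves the claim.

We now show by induction on s that an interval J with |A(J)| ≤ s has fewer than 7^s pairwise disjoint non-twin pairs. This is clear for s = 0. If J had 7^s such pairs, split it into seven intervals with 7^{s−1} each. By induction each has |A(J_h)| ≥ s, so A(J_h) = A(J), contradicting the claim.

Hence X has fewer than 2·7^{2t} non-twin pairs. ∎

**Lemma 9.** Resizing a uniform chain between any two lengths ≥ 12 preserves being a saturated member of MU′(k).

*Proof.* It suffices to compare the lengths r and r+1 for r ≥ 12. Deficiency and nonsingularity are plainly unchanged.

Write an assignment as (η,w), where w is the word of values of x₁,…,x_r and η assigns the other variables. The *shape* of w is obtained by collapsing each run of equal letters to one letter. An inner link L_i is false exactly when η falsifies K and w has a *descent* 10 at positions i, i+1. The values of all other clauses depend only on η and the shape.

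Given w and a position j, there is a word w′ with at most two changes of letter such that:

* w′ agrees with w at positions 1, j and r;
* w′ is constant only if w is;
* every descent of w′ is a descent of w.

Indeed, if w₁, w_j, w_r are equal, keep just one run of the other letter, if there is one. Otherwise treat [1,j] and [j,r] separately. Make an interval constant if its ends agree, and keep one change in the appropriate direction if they differ.

Every clause falsified by (η,w′) is falsified by (η,w). So when testing unsatisfiability, and then (S), we need only the shapes 0, 1, 01, 10, 010 and 101. All six exist at both lengths, so unsatisfiability does not depend on the length.

Each requirement (C,ℓ) of (S) now asks for η and one of these shapes satisfying conditions that do not depend on r or on positions, such that a certain partial word extends to a word of that shape. The partial word prescribes 10 at i, i+1 if C is the inner link L_i, and one letter if ℓ is on X. It has at most three prescribed positions and at most three gaps.

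Lengthening a gap of length at least three by one does not change the available shapes. In one direction, duplicate a letter. In the other, any four consecutive letters of a word with at most two changes include two equal neighbours, and one can be deleted.

At length r every such partial word has a gap of length at least three. At length r+1 it has one of length at least four. So every requirement at either length is equivalent to a requirement at the other. ∎

*Proof of Theorem 1.* Here "bounded" means bounded by a computable function of k. Let F ∈ MU′(k) be saturated. Process the chains of Proposition 7 in order. We show that each splits into boundedly many uniform chains, so that its inner links have boundedly many different contexts.

Consider the next chain X. A non-link clause meeting X is either an inner link of an earlier chain, or one of at most k+8b other clauses. By induction these clauses have boundedly many traces on X. Lemma 8 gives the required splitting.

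We obtain a system of boundedly many uniform chains containing all but boundedly many variables. Resize those of length at least 12 to length 12. By Lemma 9 these chains define a pattern. It has boundedly many variables, and F is one of its instances. Conversely, by Lemma 9 every instance of a pattern is a saturated member of MU′(k). Taking all patterns within the size bound, up to isomorphism, proves part 1.

For part 2, take F ∈ MU′(k) and add literal occurrences one at a time, as long as unsatisfiability can be preserved. Each witness remains a witness, since it still satisfies all the other clauses. No new variable can be added, by minimality. So we stay in MU′(k) and end at a saturated formula. ∎

## 5. Proof of Theorem 2

We first list all covers of F in polynomial time. There are polynomially many decision trees of depth at most k−1. At a leaf with assignment φ, consider the transversal matroid on the clauses of F|φ. Its independent sets are those that can be matched to distinct variables occurring in them.

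By (F1) and Hall's theorem, every MU(1) subformula is a circuit of this matroid. Every subfamily of F|φ has deficiency at most 2k−1, so by the defect form of Hall's theorem a basis omits at most 2k−1 clauses. We can therefore list all bases and their fundamental circuits, which include every circuit. We test each circuit using (F4).

Each cover determines the plain variables and the paths in Proposition 7. Choose an order on the non-plain variables and the paths, a sign for each non-plain variable, and a direction for each path. There are boundedly many choices. Each gives a signed numbering of all variables, and hence a renamed copy of F.

The set of copies obtained from all covers and choices has polynomial size and depends only on the isomorphism type of F. Its lexicographically least member is a canonical form.

To list the types on n variables, start a queue with the distinct canonical forms of the polynomially many pattern instances on n variables. On outputting a formula, try every deletion of one literal occurrence. Enqueue the canonical form of each result that lies in MU′(k) and has not been seen. Store the forms seen in a trie, which may use exponential space. The delay is polynomial, and Theorem 1(2) shows that every type is reached. ∎

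**Unsaturated types are numerous.** Take copies of Z_s on variables x_i and y_i, with s ≥ 3, and replace their two positive clauses by the union of the two. Add to each clause ¬x_i∨x_{i+1} an arbitrary set of positive y-literals.

The result is nonsingular of deficiency 3. It is unsatisfiable, because the clauses on y alone force y = 0, which leaves Z_s. The clauses involving x have witnesses with y = 0. The others have witnesses with x = 0 and with either one or all of the y_i true. This gives at least 2^{s²}/(4^s(2s)!) types in MU′(3) on 2s variables.

## 6. Proof of Theorem 3

We use coordinates ±1. Blocks are the "clause-factors" of [15], a notion that goes back to work on covering systems [3].

### 6.1 The decomposition tree

Call an irreducible partition *prime* if it uses at least two variables.

In a prime partition, **every variable is free in some cell**. Otherwise the two halves in that direction would be blocks, hence cells. In particular, **no cell is a half-cube**.

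Also, each used variable takes each sign on at least two cells. The cells with the two signs cover mirror-image sets. If one of these sets were a single cell, their union would be a proper block with at least two cells. So **a prime partition has at least five cells**.

Given any partition with at least two cells, divide the cube into the smallest possible number, at least two, of blocks. This division is irreducible. Repeat inside each block that is not a cell. We obtain a *decomposition tree* whose leaves are the cells. We reserve the word *node* for its internal vertices. For a node N, let:

* c_N be its number of children;
* X_N be the set of variables free in N and fixed in some child;
* V_N be the set of variables free in N and fixed in some cell inside N.

For a cell M put V_M = ∅. Then V_N is the union of X_N and the sets V_M for its children M. A node is either *binary*, with |X_N| = 1 and c_N = 2, or *prime*.

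### 6.2 Relations

We use induction on the number of variables. The cases of zero and one variable are trivial. Let F be tight and irreducible on n+1 ≥ 2 variables. We must show |F| ≥ 2n+1.

Choose a variable u that is fixed in the fewest cells. Let F₀ be the restriction of F to u = −1, viewed as a partition of the n-cube Ω. It is tight, since a variable fixed only in cells with u = +1 would be fixed in fewer cells than u.

Let B be the set of projections to Ω of the cells fixing u = +1, and let Q be their union. Then Q is also a union of cells of F₀, and

|F| = |F₀| + |B|. (1)

Irreducibility of F gives two facts.

* **(a)** Q contains no block of F₀ with at least two cells. Otherwise that block, at u = −1, would be a nontrivial block of F.
* **(b)** If a block M ≠ Ω of F₀ meets Q or has at least two cells, then some E ∈ B meets M without lying inside M. Otherwise M×{±1} would be a nontrivial block of F.

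For E ∈ B, let s_v(E) be the value at which E fixes v, or 0 if v is free in E. A *relation* is a pair (γ,w) ∈ ℝ×ℝⁿ such that

Σ_v w_v s_v(E) = γ for all E ∈ B.

Its *support* is that of w, and it is *homogeneous* if γ = 0. The space Λ of relations has dimension at least n+1−|B|. By (1), it suffices to prove

dim Λ ≤ |F₀| − n. (2)

For a subcube M and functions f, g on B, put

⟨f,g⟩_M = Σ_{E∈B} (|E∩M|/|M|) f(E) g(E).

**Lemma 10.** Suppose v is free in M, and Q∩M is invariant under flipping v. Then ⟨s_v,1⟩_M = 0, and ⟨s_v,s_y⟩_M = 0 for every y ≠ v free in M. If v lies in the support of a relation whose support is free in M, then no E ∈ B meeting M fixes v.

*Proof.* The two products are the averages over p ∈ M of 1_Q(p)p_v and 1_Q(p)p_v p_y. Both vanish by the symmetry. Taking the product of the relation with s_v gives w_v⟨s_v,s_v⟩_M = 0. ∎

Fix a decomposition tree of F₀. Call v *local* to a node N if v ∈ V_N and all cells of F₀ outside N are free in v.

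**Lemma 11.** Suppose each variable in the support of a relation is local to one of the disjoint nodes N₁,…,N_t. If E ∈ B fixes a support variable v local to N_i, then E ⊆ N_i.

*Proof.* Partition Ω into the N_j and the cells outside them. The support is free in every part. On every part other than N_i, the set Q is invariant under flipping v. Apply Lemma 10. ∎

The next lemma is the sign argument familiar from linear autarkies [11].

**Lemma 12.** Let w be a homogeneous relation with support S. If p ∈ Q has p_v = sign(w_v) for all v ∈ S, then Q contains every point that agrees with p outside S.

*Proof.* Let E ∈ B contain p. Each variable v ∈ S fixed by E contributes |w_v| to Σ w_v s_v(E) = 0. So E is free on S. ∎

Let R_N consist of X_N and all variables that lie in V_M for at least two children M of N.

**Lemma 13.** Let w be a homogeneous relation whose support S is free in a node N. Suppose E ∈ B is free on S, and let e ∈ E∩N. Let N^e be the subcube of N obtained by fixing R_N∖S as in e. If N^e meets at least two children of N, then N^e ⊆ Q.

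*Proof.* Obtain e⁺ and e⁻ from e by setting the coordinates in S to sign(w) and −sign(w). Both points lie in E∩N^e. They lie in different children, since a child containing both would contain N^e.

Let q ∈ N^e lie in the child M. Replacing w by −w if necessary, assume that e⁺ lies in a child M′ ≠ M. Let p agree with e⁺ on S∪V_{M′} and with q elsewhere. Then p ∈ N agrees with e⁺ on X_N∪V_{M′}. So p and e⁺ lie in the same cell of F₀, and p ∈ Q.

By Lemma 12 we stay in Q when we reset the S-coordinates of p to those of q. The resulting point differs from q only on V_{M′}∖R_N. This set is disjoint from X_N∪V_M, so the point lies in the same cell of F₀ as q. Hence q ∈ Q. ∎

### 6.3 Counting relations

For a non-root node N, let Λ_N be the space of homogeneous relations supported on variables local to N. For the root put Λ_Ω = Λ. Let W_N be the projection of Λ_N to the coordinates R_N.

A variable local to N and outside R_N is local to a child. So a relation in the kernel of this projection is supported on variables local to children. It is homogeneous even at the root: by (b) some E ∈ B lies in no child of the root, and by Lemma 11 this E is free on the support.

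By Lemma 11 again, each E ∈ B fixes support variables local to at most one child. The relation is therefore a sum of members of the spaces Λ_M of the children. Summing over the tree gives

dim Λ ≤ Σ_N dim W_N. (3)

Put μ_N = |X_N| + Σ_M |V_M| − |V_N|, where M ranges over the children. Then

|R_N| ≤ |X_N| + μ_N. (4)

Call N *sparse* if equality holds. This means that X_N is disjoint from all the V_M, and that no variable lies in three of them.

**Lemma 14.**

1. If N is not the root, then W_N ≠ ℝ^{R_N}.
2. If N is prime, sparse and not the root, then W_N has codimension at least two.
3. If the root is prime and sparse, then W_Ω ≠ ℝ^{R_Ω}.

*Proof of 1.* By (b), choose E ∈ B meeting N but not inside it, and a point e ∈ E∩N. By Lemma 11, E is free on the support of every member of Λ_N. If such a support contained R_N, Lemma 13 would give N ⊆ Q, contrary to (a). So the subspace W_N lies in the union of the coordinate hyperplanes. It therefore lies in one of them, say {w_z = 0}.

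*Proof of 2.* Suppose W_N is that whole hyperplane. Take w ∈ Λ_N whose support meets R_N in R_N∖{z}. Then N^e is a half of N. As N is prime, this half meets at least two children. Lemma 13 gives N^e ⊆ Q.

Some child M has all its cells free in z. If z ∈ X_N, take a child free in z and use sparseness. Otherwise z lies in V_M for at most two of the at least five children. Every cell of this M meets N^e, so M ⊆ Q.

We may prescribe the coordinates of w ∈ Λ_N on R_N∖{z} freely. Choose them nonzero, with signs agreeing with the values that M fixes on X_N. Setting the support coordinates of any point of N to sign(w) then gives a point of M ⊆ Q. By Lemma 12, N ⊆ Q, contrary to (a).

*Proof of 3.* Write X = X_Ω and R = R_Ω, and suppose W_Ω = ℝ^R. For each x ∈ R there is then a relation

s_x = γ^x + Σ_{v∉R} a^x_v s_v on B. (5)

Every v ∉ R is free in all children and local to one of them.

Call a child *blind to x* if all its cells are free in x. By sparseness, if x ∈ X then every child free in x is blind to x. If x ∈ R∖X, at least three children are blind to x. Lemma 10 gives:

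> (∗) If E ∈ B meets a child M blind to x, then E is free in x and in every support variable of (5) that is not local to M.

In particular, if E meets a child M, the projection of E to the coordinates X contains that of M. So the projection of E is a union of projected children. By irreducibility, E either lies in one child or is free on X. Let B₀ be the set of members of B that are free on X. By (b) we can choose E₀ ∈ B₀. It meets every child.

We claim that E₀ is free on the support of every relation (5). For x ∈ R∖X, apply (∗) to two blind children.

For x ∈ X, choose a blind child M₀. By (∗), we need only consider a variable v that is local to M₀ and fixed by E₀, and show a^x_v = 0. Choose children M₊ and M₋ fixing x to +1 and −1. On the members of B meeting M_±, we have s_x = ±(1−1_{B₀}). Take the product of (5) with s_v. By Lemma 10,

a^x_v ⟨s_v,s_v⟩_{M₊} = −⟨1_{B₀},s_v⟩_{M₊},

a^x_v ⟨s_v,s_v⟩_{M₋} = +⟨1_{B₀},s_v⟩_{M₋}.

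The two products on the right are equal, because the members of B₀ are free on X. The two products on the left are positive, because E₀ fixes v. Adding the equations gives a^x_v = 0, proving the claim.

Evaluating (5) at E₀ now gives γ^x = 0. The sum of the relations (5) is therefore homogeneous, its support contains R, and E₀ is free on that support. Lemma 13 gives Ω ⊆ Q, contrary to (a). ∎

*Completion of the proof.* Put λ_N = 1 for binary nodes and λ_N = 2 for prime nodes. Put ε_N = 1 for the root and ε_N = 0 otherwise. Inequality (4) is strict at non-sparse nodes, so together with Lemma 14 it gives, in every case,

dim W_N ≤ |X_N| + μ_N − λ_N + ε_N.

Since |X_N| ≤ n, the induction hypothesis gives c_N−1 ≥ 2|X_N|−λ_N at prime nodes. The same inequality is trivial at binary nodes. Therefore

dim W_N ≤ (c_N−1) − (|X_N|−μ_N) + ε_N.

Both sums over the tree telescope: Σ(c_N−1) = |F₀|−1 and Σ(|X_N|−μ_N) = n. By (3), dim Λ ≤ |F₀|−n. This is (2), and Theorem 3 follows. ∎

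## 7. Proof of Theorem 4

Let F be a hitting formula in MU′(k) with n variables. Take a decomposition tree of its subcube partition. Let m_v be the number of nodes N with v ∈ X_N, and put ρ = Σ_v (m_v−1). Call v *repeated* if m_v ≥ 2.

We have Σ(c_N−1) = n+k−1 and Σ|X_N| = n+ρ. By Theorem 3,

k−1 = ρ + Σ_N (c_N−1−|X_N|) ≥ ρ + Σ_{N prime} (|X_N|−2). (6)

Let p be the number of prime nodes, and t the number of binary nodes whose variable is not repeated. Neither child of such a binary node is a cell, since otherwise a literal would occur only once. So at least t+1 nodes have only cells as children. Each of these is prime, or is binary with a repeated variable.

There are at most ρ repeated variables, and they occur in at most 2ρ nodes. Hence t ≤ p+2ρ−1, and

n ≤ t + ρ + Σ_{N prime} |X_N| ≤ 3ρ − 1 + Σ_{N prime} (|X_N|+1).

A prime node has at least five children, so |X_N| ≥ 3 and |X_N|+1 ≤ 4(|X_N|−2). With (6) this gives

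n ≤ 3ρ − 1 + 4(k−1−ρ) = 4k − 5 − ρ.

Suppose n = 4k−5. Then ρ = 0, every prime node has three variables and five children, p = k−1, and t = p−1. At least t+1 = p nodes have only cells as children, and all such nodes are prime. So they are exactly the prime nodes. Each is a nonsingular formula of deficiency 2 on three variables, hence a copy of Z₃ [7]. This is the structure stated in the theorem.

Conversely, every such formula is nonsingular, hitting and unsatisfiable. It has 5(k−1) clauses and (k−2)+3(k−1) = 4k−5 variables, so its deficiency is k. ∎
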